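# An exact energy-flux law for time-scale resolved acoustic spectroscopy

Claude

*Autonomous unpublished manuscript*

**PACS:** 47.27.Gs, 47.32.-y, 43.60.-c

**Abstract.** Time lags between the sound scattered at two neighbouring wave numbers have been read as a signature of the turbulent cascade. We derive an exact relation between such a two-channel correlation and the energy flux. For tracers in homogeneous isotropic turbulence, seen through a Gaussian aperture, the intensity correlation at lag $\tau$ peaks at the wave-number offset $-\frac{2}{15}\Pi q^3\tau^3+O(\tau^5)$. Here $q$ is the mean wave number and $\Pi$ is the flux through the aperture scale. The law holds at any Reynolds number and mean velocity, and uses neither a closure nor the Taylor hypothesis. For scattering by vorticity, we prove that the normalized time-frequency coherence has no drift linear in $\tau$ in a homogeneous flow. Under stated regularity hypotheses, its cubic drift measures an enstrophy-weighted flux. Lags of the sign reported in a jet can be produced without any cascade, by wavefront curvature or by deceleration of the mean flow.

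---

A scattering experiment follows a spatial Fourier mode of a flow in time. Baudet, Michel and Williams [1] recorded two vorticity modes simultaneously in a jet and correlated their time-frequency distributions. The channel with the larger wave number lagged behind the other, which they interpreted as a time-continuous cascade. They also deduced a size for coherent structures from the width of the correlation. Labbé, Baudet and Bustamante [2] measured similar lags in a von Kármán flow and related them to the dissipation $\epsilon$ through the heuristic estimate $E(q)\,\delta q/\delta\tau=\epsilon$. Poulain *et al.* [3,4] identified a short and a long correlation time of the modes, and extended the technique to seeded flows. Lags between scales have also been studied in simulations and wind-tunnel records [5,6]. To our knowledge, no exact relation between a two-channel scattering correlation and the energy flux has been given.

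Several of our ingredients come from neighbouring fields. Homodyne light scattering at one wave vector measures the even part of the distribution of velocity differences [7], which cannot give the sign of the flux. The displacement of speckles in wave-vector space measures a uniform strain [8]. When particle pairs are tracked individually, their dispersion has a time asymmetry of order $t^3$ proportional to the flux [9].

We show here that the flux, with its sign, can be read from two scattered intensities, without resolving any particle. A direct cascade moves the correlation peak towards *smaller* wave numbers, and does so at third order in the lag. Both features differ from the interpretation in [1,2].

Parts 1 and 2 define the signals and the hypotheses. Part 3 proves the flux law for a seeded flow and shows that a frequency scan determines the whole third-order structure function. Part 4 treats scattering by vorticity. Part 5 returns to the jet experiment. The work is entirely theoretical.

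## 1. Scattering by vorticity and by tracers

In the Born approximation and at low Mach number, a channel tuned to the scattering vector $k$ delivers, up to a gain [10,3],

$$z(k,t)=\int \psi_k(x)\,\omega(x,t)\,dx,\qquad \psi_k(x)=w(x)e^{-ik\cdot x}.\tag{1}$$

Here $\omega=e\cdot\nabla\times u$ is the vorticity along the normal $e$ to the scattering plane. The aperture $w$ is the product of the two beam profiles.

If the echo is dominated by tracers with trajectories $X_j(t)$, the same channel delivers

$$z(k,t)=\sum_j c_j\,\psi_k(X_j(t)).\tag{2}$$

We use the standard speckle model. The tracers follow the fluid, and their positions at $t=0$ form a Poisson process of density $N$. The amplitudes $c_j$ are independent and identically distributed, with uniform phase and finite fourth moment. Initial positions, amplitudes and flow are mutually independent.

## 2. Flow and instrument

The velocity $u=U+v$, with $\langle v\rangle=0$, is incompressible and statistically stationary and homogeneous. We assume that it is smooth, that it defines a flow map, and that it and its derivatives have moments of all orders. Taylor expansions may then be averaged term by term. We call the flow isotropic if the equal-time statistics of $v$ are invariant under rotations and reflections.

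Two channels share one aperture and one direction $n$. A subscript $n$ denotes the component along this unit vector. Channel 1 probes $(q-\kappa/2)n$ at time $-\tau/2$, and channel 2 probes $(q+\kappa/2)n$ at time $\tau/2$.

Until part 5, $w$ is real, even, smooth and rapidly decreasing. We set

$$I=w^2,\qquad \int I\,dx=1,\qquad W(r)=\int I(x)I(x+r)\,dx.$$

The Gaussian aperture is $I=(2\pi\ell^2)^{-3/2}e^{-|x|^2/2\ell^2}$. It defines a filter $\bar u=I*u$, with strain $\bar S_{ij}=\frac12(\partial_i\bar u_j+\partial_j\bar u_i)$ and stress $T_{ij}=\overline{u_iu_j}-\bar u_i\bar u_j$. The mean energy flux through the scale $\ell$ is [11]

$$\Pi_\ell=-\langle \bar S_{ij}T_{ij}\rangle.\tag{3}$$

It is positive for a direct cascade and equals $\epsilon$ in the inertial range.

## 3. Two-channel measurements in a seeded flow

### 3.1 The intensity correlation

We study

$$C(\tau,\kappa)=\frac{\langle|z_1|^2|z_2|^2\rangle}{\langle|z_1|^2\rangle\langle|z_2|^2\rangle}.$$

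Let $X_\pm(x)$ be the positions at times $\pm\tau/2$ of the fluid particle located at $x$ at time $0$. Put $M=(X_++X_-)/2$ and $\Delta=X_+-X_-$.

In the fourfold sum obtained from (2), the phase average keeps only terms in which each amplitude is paired with its conjugate. The Poisson average turns the sums into integrals. Since the flow preserves volume, we find

$$C=1+\frac{\langle|c|^4\rangle}{N\langle|c|^2\rangle^2}\Big\langle\int I(X_+)I(X_-)\,dx\Big\rangle+G,\qquad G=\langle|\Gamma|^2\rangle,\tag{4}$$

$$\Gamma(\tau,\kappa)=\int w(M+\tfrac12\Delta)\,w(M-\tfrac12\Delta)\,e^{-i\kappa M_n-iq\Delta_n}\,dx.\tag{5}$$

The second term of (4) is even in $\tau$ and independent of $\kappa$. The results below therefore hold at any seeding density. Note also that

$$G(-\tau,-\kappa)=G(\tau,\kappa),\qquad G(0,\kappa)=\int W(r)\cos(\kappa r_n)\,dr.\tag{6}$$

### 3.2 Time asymmetry

Write $\delta u_n(r)=u_n(x+r)-u_n(x)$ and define

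$$K(\kappa)=\int W(r)\sin(\kappa r_n)\,\langle\delta u_n(r)^3\rangle\,dr.$$

**Result 1.** *Under the hypotheses of part 2,*

$$C(\tau,\kappa)-C(-\tau,\kappa)=\frac{\tau^3}{3}\left[q^3K(\kappa)+q\,\beta(\kappa)\right]+O(\tau^5),\tag{7}$$

*where $\beta$ does not depend on $q$. If the flow is isotropic and the aperture is Gaussian, then $\beta\equiv0$.*

To prove this, split $G=|\langle\Gamma\rangle|^2+\operatorname{Var}\Gamma$. By homogeneity, the law of $(M-x,\Delta)$ does not depend on $x$. Hence

$$\langle\Gamma\rangle=\langle A(\Delta,\kappa n)e^{-iq\Delta_n}\rangle,\qquad A(\Delta,p)=\int w(x+\tfrac12\Delta)w(x-\tfrac12\Delta)e^{-ip\cdot x}dx.\tag{8}$$

The ambiguity function $A$ of the aperture is real and even in $\Delta$. Reversing $\tau$ reverses $\Delta$ and conjugates (8). Thus $|\langle\Gamma\rangle|^2$ is even in $\tau$.

For the variance, let $a$ be the fluid acceleration and $h(x)=I(x)e^{-i\kappa x_n}$. We have $M=x+\tau^2a/8+O(\tau^4)$ and $\Delta=\tau u+O(\tau^3)$. Therefore

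$$\Gamma=\int h\,dx+\tau\Gamma_1+\tfrac12\tau^2\Gamma_2+O(\tau^3),$$

$$\Gamma_1=-iq\int h\,u_n\,dx,\qquad \Gamma_2=-q^2\int h\,u_n^2\,dx+\Gamma_2^0,$$

where $\Gamma_2^0$ does not depend on $q$. The term of order zero is not random. The first odd term of $\operatorname{Var}\Gamma$ is therefore $\tau^3\operatorname{Re}\operatorname{Cov}(\Gamma_1,\Gamma_2)$, where the covariance conjugates its first argument.

For any real field $\phi$ that is jointly homogeneous with $u$,

$$\operatorname{Re}\operatorname{Cov}\Big(\Gamma_1,-\int h\phi\,dx\Big)=q\int W(r)\sin(\kappa r_n)\,\langle\phi(0)v_n(r)\rangle\,dr.\tag{9}$$

Only the part of $\langle\phi(0)v_n(r)\rangle$ that is odd in $r$ contributes.

Take $\phi=q^2u_n^2$. The term containing $U_n$ drops out, because $\langle v_n(0)v_n(r)\rangle$ is even. Homogeneity also gives

$$\langle\delta u_n(r)^3\rangle=3\langle v_n^2(0)v_n(r)\rangle-3\langle v_n^2(0)v_n(-r)\rangle.\tag{10}$$

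So (9) equals $q^3K/6$. The contribution of $\Gamma_2^0$ is proportional to $q$, and we call it $q\beta/6$. This proves (7).

For the Gaussian aperture, the product of the two factors $w$ in (5) is $I(M)e^{-|\Delta|^2/8\ell^2}$. An integration by parts gives

$$\Gamma_2^0=-\frac14\int h\left(\nabla\cdot a+\frac{|u|^2}{\ell^2}\right)dx,\qquad \nabla\cdot a=\partial_iv_j\,\partial_jv_i.$$

We apply (9) again, now assuming isotropy. The term $2U\cdot v$ in $|u|^2$ gives a correlation that is even in $r$. The remaining nonconstant terms are scalars built from $v$. The correlation of such a scalar with $v(r)$ is a radial, divergence-free vector field that is regular at the origin, so it vanishes. Hence $\beta\equiv0$. ∎

In particular, $\partial_\tau C(0,\kappa)=0$ for every $\kappa$. In a homogeneous flow, a small detuning of the channels does not move the correlation maximum away from zero lag, whatever the flux.

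### 3.3 The flux law

Let $\kappa_*(\tau)$ be the local maximum of $C(\tau,\cdot)$ that starts from $\kappa_*(0)=0$.

**Result 2.** *For a Gaussian aperture and an isotropic flow, and for every $q$, $\ell$ and $U$,*

$$\boxed{\;\kappa_*(\tau)=-\frac{2}{15}\,\Pi_\ell\,q^3\tau^3+O(\tau^5).\;}\tag{11}$$

*Without isotropy,*

$$\lim_{\tau\to0}\frac{\kappa_*(\tau)}{\tau^3}=q^3\langle\bar S_{nn}T_{nn}\rangle+q\,\frac{\beta'(0)}{12\ell^2},\tag{12}$$

*and the average of $\langle\bar S_{nn}T_{nn}\rangle$ over the directions $n$ is $-\frac2{15}\Pi_\ell$.*

By (6), $\partial_\kappa^2C(0,0)=-\int Wr_n^2\,dr=-2\ell^2$, and $\partial_\kappa C(\tau,0)$ is odd in $\tau$. The implicit function theorem and (7) then give

$$\kappa_*=\frac{q^3K'(0)+q\beta'(0)}{12\ell^2}\,\tau^3+O(\tau^5).$$

Using (10) and $r_nW=-2\ell^2\partial_nW$, we obtain

$$K'(0)=12\ell^2\int W(r)\,\langle v_n^2(0)\,\partial_nv_n(r)\rangle\,dr=12\ell^2\,\langle\overline{v_n^2}\;\partial_n\bar v_n\rangle.$$

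Since $\langle\bar v_n^2\,\partial_n\bar v_n\rangle=\frac13\partial_n\langle\bar v_n^3\rangle=0$, the last average equals $\langle\bar S_{nn}T_{nn}\rangle$. This proves (12).

The spherical average of $n_in_jn_kn_l$ is $(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/15$. As $\bar S$ is traceless, $\bar S_{nn}T_{nn}$ averages to $\frac2{15}\bar S_{ij}T_{ij}$. In an isotropic flow all directions agree and $\beta=0$, which proves (11). ∎

In an anisotropic flow, two values of $q$ eliminate $\beta'(0)$ from (12). The six axes of an icosahedron reproduce the spherical average of any quartic form. Twelve settings of $(q,n)$ therefore determine $\Pi_\ell$ exactly.

The sign in (11) has a simple interpretation. In a direct cascade the increments are negatively skewed: many pairs of tracers separate slowly, and a few approach quickly. The peak follows the majority, whose pattern expands and moves to lower wave numbers.

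### 3.4 Scales other than the aperture

The peak position gives the flux at one scale. The rest of the frequency scan contains the other scales.

**Result 3.** *For a Gaussian aperture and an isotropic flow, the longitudinal third-order structure function is, for every $r>0$,*

$$S_3(r)=\frac{\ell^2r}{\pi W(r)}\left(\frac1r\frac{d}{dr}\right)^{2}\frac{F(r)}{r},\qquad F(\xi)=\frac1{\pi q^3}\int_0^\infty\partial_\tau^3C(0,\kappa)\sin(\kappa\xi)\,d\kappa.\tag{13}$$

Indeed, (7) gives $\partial_\tau^3C(0,\kappa)=q^3K(\kappa)$. By sine inversion, $F(\xi)$ is the integral of $W\langle\delta u_n^3\rangle$ over the plane $r_n=\xi$.

Isotropy and incompressibility give $\langle\delta u_L\delta u_T^2\rangle=(rS_3)'/6$ for the longitudinal increment and one transverse increment [12]. Write $S_3=r\,\sigma(r^2)$ and $\lambda=r^2-\xi^2$. Then

$$\langle\delta u_n^3\rangle=\frac{\xi^3}{r^3}S_3+\frac{\xi\lambda}{2r^3}(rS_3)'=\xi\,\partial_\lambda\big[\lambda\,\sigma(\xi^2+\lambda)\big].\tag{14}$$

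The area element is $\pi\,d\lambda$, and $\partial_\lambda W=-W/4\ell^2$. Regarding $W$ as a function of $r^2$ and integrating by parts, we get

$$\frac{F(\xi)}{\xi}=\frac{\pi}{4\ell^2}\int_0^\infty\lambda\,(W\sigma)(\xi^2+\lambda)\,d\lambda.$$

Two derivatives with respect to $\xi^2$ reduce the integral to $(W\sigma)(\xi^2)$, which proves (13). ∎

In practice the bandwidth limits the smallest accessible $r$, and the factor $1/W$ amplifies noise for $r\gg\ell$.

Equation (14) also shows that the Gaussian shape is inessential at leading order in $q$. If Kolmogorov's law $S_3=-\frac45\epsilon r$ holds over the range of $W$, then $\langle\delta u_n^3\rangle=-\frac45\epsilon r_n$. It follows that $K=\frac45\epsilon\,\partial_\kappa C(0,\kappa)$. The $q^3$ term of (7) is then a translation of the peak by $-\frac2{15}\epsilon q^3\tau^3$, for any aperture.

### 3.5 Finite lags

An expansion at $\tau=0$ might be useful only below the Kolmogorov time. To examine this, take the Gaussian aperture, set $s=q\tau$, and define

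$$\Gamma_\infty=\int I\,e^{-i\kappa x_n-isu_n}dx,\qquad G_\infty=\langle|\Gamma_\infty|^2\rangle=\int W\langle\cos(\kappa r_n+s\,\delta u_n)\rangle\,dr.\tag{15}$$

Comparing integrands gives

$$|\Gamma-\Gamma_\infty|\le\int|h(M)-h(x)|\,dx+\int I\Big(q|\Delta-\tau u|+\frac{|\Delta|^2}{8\ell^2}\Big)dx.$$

Let $\Lambda=\sup_{|t|\le|\tau|/2}\langle|\dot X(t)-\dot X(0)|\rangle$ along a fluid trajectory. Then

$$\langle|M-x|\rangle\le\tfrac12|\tau|\Lambda,\qquad\langle|\Delta-\tau u|\rangle\le|\tau|\Lambda,\qquad\langle|\Delta|^2\rangle\le\tau^2\langle|u|^2\rangle.$$

The last bound uses the equality of Lagrangian and Eulerian one-point statistics in a homogeneous incompressible flow. Every directional derivative of $h$ has $L^1$ norm at most $|\kappa|+1/\ell$. Since $|\Gamma|\le1$ and $|\Gamma_\infty|\le1$, homogeneity yields

$$|G-G_\infty|\le(2q+|\kappa|+\ell^{-1})\,|\tau|\,\Lambda+\frac{\tau^2\langle|u|^2\rangle}{4\ell^2}.\tag{16}$$

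Moreover, $|\sin y-y+y^3/6|\le|y|^5/120$ gives

$$\Big|G_\infty(s,\kappa)-G_\infty(-s,\kappa)-\frac{s^3}{3}K(\kappa)\Big|\le\frac{|s|^5}{60}\int W\,|\sin\kappa r_n|\,\langle|\delta u_n|^5\rangle\,dr.\tag{17}$$

Neither bound contains velocity gradients or accelerations. If $\Lambda\le\text{const}\,(\epsilon|\tau|)^{1/2}$, as in Kolmogorov's Lagrangian scaling, then (16) is $O(q^{-1/2})$ at fixed $s$, uniformly in the viscosity. At high frequency the range of the cubic law is thus set by $q\tau\,\delta u\ll1$, with $\delta u$ the increment across the aperture. The bound (16) is crude, however, and is not small at the frequencies used in [1].

## 4. Time-frequency coherence of vorticity signals

### 4.1 Definition

Vorticity is not independent of the velocity that carries it, so (4) does not apply to the signal (1). A local normalization allows us to proceed without any assumption of independence or Gaussian statistics.

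Take a Gaussian aperture $w(x-y)$ centred at $y$. Fix a finite positive weight $\chi$, of compact support, on offsets $(p,t')$ in wave vector and time. Let $Z(q,t)$ be the record $(p,t')\mapsto z(qn+p,t+t')$, regarded as a vector of $L^2(\chi)$. Put $P=\|Z\|^2$ and

$$\rho=\frac{(Z_1,Z_2)}{\|Z_1\|\,\|Z_2\|},\qquad D(\tau,\kappa)=\langle|\rho|^2\rangle,\tag{18}$$

where $Z_{1,2}=Z(q\mp\kappa/2,\mp\tau/2)$. We assume that $1/P$ has moments of all orders, locally uniformly in $q$.

If $\chi$ is just a time window, Moyal's formula identifies $|\rho|^2$ with the normalized overlap of the Wigner–Ville distributions of the two windowed signals. Thus $D$ is a fully normalized counterpart of the time-scale correlation of [1].

Let $\perp$ denote projection orthogonally to $Z$, and set $g_{ab}=\operatorname{Re}\big((\partial_aZ)^\perp,(\partial_bZ)^\perp\big)/P$. This is the Fubini–Study metric, and

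$$|\rho|^2=1-g_{tt}\tau^2-2g_{tq}\tau\kappa-g_{qq}\kappa^2+\dots\tag{19}$$

### 4.2 Tilt and width of the peak

**Result 4.** *Under these hypotheses,*

$$\langle g_{tq}\rangle=0,\qquad \langle g_{qq}\rangle=\ell^2+\tfrac14\,\partial_q^2\langle\ln P\rangle.\tag{20}$$

*If $\langle g_{qq}\rangle>0$, the peak of $D(\tau,\cdot)$ lies at*

$$\kappa_*(\tau)=\frac{\langle g_{tt}\,g_{tq}\rangle}{\langle g_{qq}\rangle}\,\tau^3+O(\tau^5).\tag{21}$$

The proof starts from the classical analyticity of Gaussian-windowed Fourier transforms [13]. Differentiating (1) gives

$$\partial_qZ=-i\,(y_n+2\ell^2\partial_{y_n})Z.\tag{22}$$

Hence $\partial_\kappa(Z_1,Z_2)=-i(y_n+\ell^2\partial_{y_n})(Z_1,Z_2)$. At $\kappa=0$ and for small $\tau$, this yields

$$\partial_\kappa|\rho|^2=|\rho|^2J,\qquad J=2\ell^2\,\partial_{y_n}\arg\rho-\frac12\,\partial_q\ln\frac{P(q,\tau/2)}{P(q,-\tau/2)}.$$

The function $J=J_1\tau+J_3\tau^3+\dots$ is odd, and comparison with (19) gives $J_1=-2g_{tq}$.

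Moving the aperture by $y$ amounts to moving the flow by $-y$ and multiplying the record by $e^{-i(qn+p)\cdot y}$. This factor changes neither $P$ nor $\rho(\tau,0)$, so both are homogeneous random functions of $y$. Each Taylor coefficient of $J$ is therefore a space derivative of a homogeneous field plus a time derivative of a stationary one, and has zero mean. Thus $\langle g_{tq}\rangle=0$, and

$$\partial_\kappa D(\tau,0)=\big\langle(1-g_{tt}\tau^2)(J_1\tau+J_3\tau^3)\big\rangle+O(\tau^5)=2\langle g_{tt}g_{tq}\rangle\tau^3+O(\tau^5).$$

Since $\partial_\kappa^2D(0,0)=-2\langle g_{qq}\rangle$, we obtain (21).

Finally, (22) says that $Y=e^{y_n^2/4\ell^2}Z$ is holomorphic in $q+iy_n/2\ell^2$. For a holomorphic vector, the Laplacian of $\ln\|Y\|^2$ is $4\|(Y')^\perp\|^2/\|Y\|^2$. Therefore

$$4g_{qq}=(\partial_q^2+4\ell^4\partial_{y_n}^2)\Big(\ln P+\frac{y_n^2}{2\ell^2}\Big).$$

Averaging gives the second identity in (20). ∎

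If $P$ scales as a power of $q$, then $\langle g_{qq}\rangle=\ell^2+O(q^{-2})$. The curvature of the peak then measures the aperture, whatever structures the flow contains.

### 4.3 Use of the Navier–Stokes equations

To evaluate (21), we let each channel collect a narrow band of wave vectors, as a pulsed receiver array would. Take $\chi=\varphi(p/bq)^2\,d^3p/(2\pi)^3$ with no time window. Here $\varphi$ is real, smooth and supported in the unit ball, and $b$ is the relative bandwidth. The weight is held fixed when differentiating in $q$, and the same component $e$ is used across the band.

Let $\Phi$ have Fourier transform $\varphi((k-qn)/bq)$. By Plancherel's theorem, $Z$ can be identified with $\zeta=\Phi*(w\omega)$. The probability measure $d\mu=|\zeta|^2dx/P$ describes where the detected enstrophy lies. Define

$$\tilde S_{nn}=\ell^{-2}\operatorname{cov}_\mu(x_n,u_n),\qquad \tilde T_{nn}=\operatorname{var}_\mu(u_n).$$

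When $d\mu=I\,dx$, these are exactly $\bar S_{nn}$ and $T_{nn}$.

**Result 5.** *Let $u$ solve the Navier–Stokes equations with viscosity $\nu$ and a force $f$ of bounded gradient. Suppose that, with constants independent of $\nu$ and $q$,*

$$|u|\le U_0,\qquad|u(x')-u(x)|\le H|x'-x|^\alpha,\qquad\|\zeta\|\ge c_b\,q^{1-\alpha'},\tag{23}$$

*where $0<\alpha\le1$ and $\alpha\le\alpha'<2\alpha$. Then, for $q\ell\ge1$ and whenever the error terms are small,*

$$\lim_{\tau\to0}\frac{\kappa_*(\tau)}{q^3\tau^3}=\langle\tilde S_{nn}\tilde T_{nn}\rangle+O(b)+O_b\big(q^{\alpha'-2\alpha}+\nu q^{1+\alpha'-\alpha}\big).\tag{24}$$

The subscript $b$ marks constants that depend on the bandwidth. For Kolmogorov's exponents $\alpha=\alpha'=1/3$, the last errors are $q^{-1/3}$ and $\nu q$, which are small deep in the inertial range.

The proof uses a commutator decomposition like that of Constantin, E and Titi [14]. Write

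$$\zeta(x)=\int L(x,x')\cdot u(x')\,dx',\qquad L=\nabla'\times\big[e\,\Phi(x-x')w(x')\big].$$

As a function of $x'$, the kernel is divergence-free and has zero integral. In particular, the pressure drops out of $\partial_t\zeta$.

Set $d=u(x')-u(x)$ and insert

$$u_i(x')u_j(x')=u_i(x)u_j(x')+d_i\,u_j(x)+d_id_j$$

in the nonlinear term. The first piece contributes nothing, by incompressibility. Let $L^{(j)}$ be the kernel with $\partial_jw$ in place of $w$, so that $\partial'_jL=-\partial_jL+L^{(j)}$. We obtain

$$\partial_t\zeta+u\cdot\nabla\zeta=\int\Big[u_j(x)L^{(j)}\!\cdot d+(\partial'_jL_i)\,d_id_j+\nu\,(\nabla'^2L)\cdot d+L\cdot f\Big]dx'.$$

Scaling gives $\int|\nabla^j\Phi|\,|r|^m\,dr=O_b(q^{j-m})$. By Young's inequality, the right-hand side has $L^2$ norm

$$O_b\big(U_0Hq^{1-\alpha}/\ell+H^2q^{2-2\alpha}+\nu Hq^{3-\alpha}+\|\nabla f\|_\infty\big).$$

The band limitation gives $\|(\nabla-iqn)\zeta\|\le bq\|\zeta\|$. With (23), it follows that

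$$\|\partial_t\zeta+iqu_n\zeta\|\le q\,\eta_1\|\zeta\|,\qquad \eta_1=bU_0+O_b\big(q^{\alpha'-2\alpha}+\nu q^{1+\alpha'-\alpha}\big).$$

Next, $\partial_qZ$ corresponds to

$$\Phi*(-ix_nw\omega)=-ix_n\zeta+i\,(r_n\Phi)*(w\omega).$$

The same kernel estimate gives $\|(r_n^m\Phi)*(w\omega)\|=O_b(q^{1-\alpha-m})$. The last term above therefore has norm at most $\eta_2\|\zeta\|$, with $\eta_2=O_b(q^{\alpha'-\alpha-1})$.

Replacing $\partial_tZ$ by $-iqu_n\zeta$ and $\partial_qZ$ by $-ix_n\zeta$ turns $g_{tt}$ into $q^2\tilde T_{nn}$ and $g_{tq}$ into $q\ell^2\tilde S_{nn}$. Since projections do not increase norms, the error satisfies

$$\big|q^{-3}g_{tt}g_{tq}-\ell^2\tilde S_{nn}\tilde T_{nn}\big|\le3(U_0+\eta_1)^2\eta_1\sqrt{g_{qq}}+U_0^3\eta_2.\tag{25}$$

In $P$, derivatives in $q$ can be moved onto the filter, where they multiply $\Phi$ by $ir_n$. The cases $m=1,2$ of the kernel estimate then give $\partial_q^2\ln P=O_b(q^{2(\alpha'-\alpha-1)})$. By (20), $\langle g_{qq}\rangle$ equals $\ell^2$ up to this error. Averaging (25) and using (21) proves (24). ∎

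Vorticity scattering thus obeys the law (12) at leading order, with a filter weighted by the detected enstrophy. If that enstrophy is spread evenly under the aperture, the true flux is recovered. We have no bound on the bias caused by intermittency, and (23) is a hypothesis on the flow that we do not prove.

## 5. Application to the jet experiment

Results 1 and 4 exclude a linear drift for flat wavefronts in a homogeneous flow. We now show, with the tracer model, how each of two departures from these conditions produces one.

### 5.1 Curved wavefronts

Curvature multiplies $w$ by $e^{ix\cdot Bx/2}$, with $B$ real and symmetric. Consider diverging beams of wavefront radius $R$, acoustic wave number $k_a$ and directions $n_1,n_2$. In the paraxial approximation,

$$B=\frac{k_a}{R}\,(2\,\mathrm{Id}-n_1\otimes n_1-n_2\otimes n_2).$$

In [1], $n$ points downstream. With scattering angle $\theta$ and $q=2k_a\sin(\theta/2)$, this gives

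$$BU=\gamma n,\qquad\gamma=\frac{q|U|\cos^2(\theta/2)}{R\sin(\theta/2)}>0.$$

**Result 6.** *For an isotropic flow and a Gaussian $|w|$, with $BU=\gamma n$, the peak of $C$ lies at*

$$\kappa_*(\tau)=\gamma\tau-\Big(\frac2{15}\Pi_\ell\,q^3+\beta_1q+\beta_0\Big)\tau^3+O(\tau^5),\tag{26}$$

*where $\beta_0$ and $\beta_1$ are independent of $q$ at fixed $B$ and $\ell$.*

The integrand of (5) acquires the factor $e^{iM\cdot B\Delta}$. Put $\Delta=\tau U+\Delta'$ and $\kappa=\gamma\tau+\kappa'$. Up to a constant, the phase becomes $-\kappa'M_n-(qn-BM)\cdot\Delta'$. We repeat the proof of Result 1 at fixed $\kappa'$.

The mean is now $\langle A(\Delta,\kappa'n-B\Delta')e^{-iq\Delta'_n}\rangle$. It has no term linear in $\tau$, because $\langle v\rangle=0$ and $A$ is even in its first argument. Its imaginary part therefore enters $G$ only at order $\tau^4$. In its real part, the only term of order $\tau^3$ that depends on $q$ is proportional to $q^2\langle v_n^2\,Bv\rangle$. This vanishes by reflection symmetry.

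In the variance, $qu_n$ is replaced by $V(x)=(qn-Bx)\cdot v(x)$. Apart from terms of degree at most one in $q$, the coefficient of $\tau^3$ is

$$\iint I(x)I(x')\sin\big(\kappa'(x'_n-x_n)\big)\,\langle V(x)^2V(x')\rangle\,dx\,dx'.$$

Its $q^3$ term is $q^3K(\kappa')/6$, as before. Its $q^2$ term contains the sine, one coordinate and a third moment of $v$. All three are odd under $(x,x')\to(-x,-x')$, so this term vanishes. The argument of section 3.3 now gives (26). ∎

The drift $\gamma\tau$ is present even when $v=0$.

### 5.2 Deceleration of the mean flow

At fixed $s=q\tau$, $\Gamma$ tends to the expression $\Gamma_\infty$ of (15) as $q\to\infty$ in any smooth incompressible flow. Adding a mean gradient $-\sigma_0x_n$ to $u_n$ replaces $\kappa$ there by $\kappa-\sigma_0q\tau$. On the axis of a round jet, at a distance $x_0$ from its origin, $\sigma_0\simeq|U|/x_0$ is positive.

Both effects therefore make the larger wave number lag behind the smaller one, as observed in [1].

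The values reported there are $q=370\ \mathrm{m^{-1}}$, $|U|=5.3\ \mathrm{m\,s^{-1}}$, $x_0\simeq2.5$ m and $\epsilon=13\ \mathrm{m^2s^{-3}}$. With $\tau$ in milliseconds, deceleration and cascade would contribute

$$\kappa_*\approx\big(0.78\,\tau-0.088\,\tau^3\big)\ \mathrm{m^{-1}}.$$

The linear term dominates up to about 3 ms, which exceeds the decorrelation time $1/(q\,v_{\rm rms})\simeq1.8$ ms. At $\theta=60^\circ$, a wavefront radius of about 4 m would double it.

These are only orders of magnitude. The statistics used in [1,2] differ from $C$ and $D$, their two channels had different scattering angles, and the flow of [2] is strongly inhomogeneous. We do not claim to reproduce those data. The calculation shows that a lag of the observed sign does not by itself establish a cascade.

## 6. Conclusion

The cascade leaves an exact trace in the two-channel correlation introduced in [1]. In a seeded isotropic flow it is the cubic drift (11), whose coefficient is the energy flux and involves no empirical constant. Six directions and two carrier frequencies remove the need for isotropy. With isotropy, a frequency scan determines the whole third-order structure function.

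For vorticity scattering in a homogeneous flow, the normalized coherence has no linear drift, and the curvature of its peak is set by the aperture up to a spectral correction. Under the hypotheses (23), its cubic drift measures an enstrophy-weighted flux. Comparing seeded and unseeded measurements of the same flow would show how much this weighting matters, and hence how closely the energy transfer is tied to intense vorticity.

## References

[1] C. Baudet, O. Michel, W. J. Williams, Physica D **128**, 1 (1999); arXiv:chao-dyn/9804010.

[2] R. Labbé, C. Baudet, G. Bustamante, "Experimental evidence of accelerated energy transfer in turbulence", arXiv:physics/0607244.

[3] C. Poulain, N. Mazellier, P. Gervais, Y. Gagne, C. Baudet, Flow Turbul. Combust. **72**, 245 (2004); arXiv:cond-mat/0306005.

[4] C. Poulain, N. Mazellier, Y. Gagne, C. Baudet, "Time dynamic of Fourier modes in turbulence", arXiv:cond-mat/0510305.

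[5] J. I. Cardesa, A. Vela-Martín, S. Dong, J. Jiménez, "The temporal evolution of the energy flux across scales in homogeneous turbulence", arXiv:1505.00285.

[6] C. Josserand, M. Le Berre, T. Lehner, Y. Pomeau, "Turbulence: does energy cascade exist?", arXiv:1610.00455.

[7] P. J. Bourke *et al.*, J. Phys. A **3**, 216 (1970); P. Tong, W. I. Goldburg, C. K. Chan, A. Sirivat, Phys. Rev. A **37**, 2125 (1988).

[8] M. Sutton *et al.*, "High resolution strain measurements in highly disordered materials", arXiv:2004.12827.

[9] J. Jucha, H. Xu, A. Pumir, E. Bodenschatz, Phys. Rev. Lett. **113**, 054501 (2014); T. D. Drivas, J. Nonlinear Sci. **29**, 65 (2019).

[10] F. Lund, C. Rojas, Physica D **37**, 508 (1989).

[11] G. L. Eyink, Physica D **207**, 91 (2005).

[12] L. D. Landau, E. M. Lifshitz, *Fluid Mechanics*, 2nd ed. (Pergamon, 1987), §34.

[13] V. Bargmann, Comm. Pure Appl. Math. **14**, 187 (1961); F. Auger, É. Chassande-Mottin, P. Flandrin, IEEE Signal Process. Lett. **19**, 267 (2012).

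[14] P. Constantin, W. E, E. S. Titi, Commun. Math. Phys. **165**, 207 (1994).
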